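# Aliasing and minimax rates for discretely sampled affine stochastic delay differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary affine stochastic delay differential equation is shown not to be determined by observations at equidistant time points. For every sampling step, every bound on the delay and every finite order of smoothness, there are two different delay kernels whose sampled processes have exactly the same law. Such pairs exist arbitrarily close to every Ornstein–Uhlenbeck process and, more generally, to every stable equation whose kernel is a test function with sufficiently short support. Hence no consistent nonparametric estimator exists, however small the fixed step. Two explicit examples show that the diffusion coefficient and the length of the delay can also be unidentifiable, and that an equation can have arbitrarily many aliases. If the drift has a non-zero point delay at the maximal lag, consistent estimation is possible, and the minimax rate for kernels of Sobolev smoothness $s$ is found to be $(\log n/\log\log n)^{-s}$.

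*Keywords:* aliasing; entire functions of exponential type; identifiability; low-frequency observations; minimax rate; stochastic delay differential equation.

## 1. Introduction

The statistical theory of affine stochastic delay differential equations is well developed for a continuously observed trajectory. Gushchin and Küchler [5] described the asymptotic behaviour of the likelihood in a model with one point delay. Reiß [13] showed that a delay kernel of smoothness $s$ can be estimated at the minimax rate $T^{-s/(2s+3)}$ from a trajectory of length $T$, and Reiß [14] constructed adaptive estimators.

Much less is known when the time between observations is fixed. Reiß [12] treated discrete observations whose spacing tends to zero, and Reiß [14] left open whether any consistent estimator of the kernel exists for a fixed spacing. Küchler and Sørensen [9, 10] studied parametric models. Their asymptotic theory in [10] assumes an identifiability condition that has to be verified model by model. Boussard, Debouchage and Saulus [3] recently proved identifiability results for nonlinear drifts with known lags, but consistency there also requires a shrinking mesh. Related models point in different directions. Scalar diffusions can be estimated at polynomial rates from low-frequency data (Gobet, Hoffmann and Reiß [4]), whereas models with rational spectral densities can suffer from aliasing (Hansen and Sargent [7]; Ward, Kirshner and Unser [16]). In this paper we answer the question of Reiß in the negative, and we find the optimal rate on a large subclass where estimation is possible.

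Our setting is that of Reiß [14]:
$$
dX(t)=\Big(\gamma X(t)+\beta X(t-r)+\int_0^r g(v)X(t-v)\,dv\Big)dt+\sigma\,dW(t).\tag{1}
$$
Here $W$ is a Wiener process, $r>0$ is given, and the parameter is $\theta=(\gamma,\beta,g,\sigma)$ with $\sigma>0$. The real function $g\in L^1[0,r]$ is called the kernel and is extended by zero to $[0,\infty)$. The stationary solution is observed at the times $\Delta,2\Delta,\dots,n\Delta$, where $\Delta>0$ is fixed. Two different parameters are *aliases* if they give the sequence $(X(j\Delta))_{j\in\mathbb Z}$ the same law.

The difficulty lies in the finiteness of the delay. With unbounded delay, aliases are obtained by perturbing the autocovariance function between the sampling points. For (1), the reciprocal of the spectral density must be an entire function of exponential type. The infinitely many characteristic roots of two aliases, and the corresponding residues, must then match after reduction modulo $2\pi i/\Delta$.

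Section 2 translates the problem into one about entire functions and contains two explicit examples. Section 3 contains the main result, which is that smooth aliases occur in arbitrarily small neighbourhoods, for every $\Delta$. Section 4 determines the minimax rate when $\beta\ne0$. Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

## 2. The spectral density and the sampled process

Write $\hat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$ and $\mathcal Fw(x)=\int_{\mathbb R}e^{-ixt}w(t)\,dt$. The characteristic function of (1) is
$$\chi(\lambda)=\lambda-\gamma-\beta e^{-r\lambda}-\hat g(\lambda).$$
A parameter is *stable* if $\chi$ has no zeros with $\operatorname{Re}\lambda\ge0$. In this case (1) has a unique stationary solution, namely the moving average of $\sigma\,dW$ whose weight function has Laplace transform $1/\chi$ (Gushchin and Küchler [6]). It is a centred Gaussian process with autocovariance function
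$$
K_\theta(t)=\frac{\sigma^2}{2\pi}\int_{\mathbb R}\frac{e^{itx}}{F(x)}\,dx,\qquad F(z)=\chi(iz)\chi(-iz).\tag{2}
$$
Let $k$ be a positive integer multiple of $2\pi/\Delta$. For $t\in\Delta\mathbb Z$ the function $e^{itx}$ has period $k$. Two different stable parameters are therefore aliases if
$$
\sum_{j\in\mathbb Z}\frac{\sigma_1^2}{F_1(x+jk)}=\sum_{j\in\mathbb Z}\frac{\sigma_2^2}{F_2(x+jk)}\quad\text{for almost all }x\in\mathbb R.\tag{3}
$$

We shall construct $F$ first and recover the equation from it. The following lemma is a version of the Wiener–Hopf factorization (see Krein [8]).

**Lemma 2.1.** *Let $F$ be entire of exponential type at most $r$, and even and positive on $\mathbb R$. Suppose that $F(x)=x^2+c_0+\mathcal Fe(x)$ with $c_0\in\mathbb R$ and $e\in L^2(\mathbb R)$. Then there is exactly one stable pair $(\gamma,g)$, with $\beta=0$, such that $F(z)=\chi(iz)\chi(-iz)$. The kernel $g$ is continuous on $[0,\infty)$. If $e\in C^m(\mathbb R)$, then $g\in C^m[0,\infty)$, and the map $(c_0,e)\mapsto(\gamma,g)$ is continuous for the $C^m$-norms.*

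**Proof.** By the Paley–Wiener theorem, $e$ is supported in $[-r,r]$. Thus $F(x)/(1+x^2)=1+\mathcal Fw(x)$, where
$$w=\tfrac12e^{-|\cdot|}*\big((c_0-1)\delta_0+e\big)\in W^{1,1}(\mathbb R).$$
The spectrum of $w$ in the convolution algebra $\mathbb C\delta_0+L^1$ is a compact subset of $(-1,\infty)$. Apply the holomorphic function $y^{-1}\log(1+y)$ to $w$ in this algebra, and convolve the result with $w$. This gives a real even $w_1\in W^{1,1}(\mathbb R)$ with $\mathcal Fw_1=\log(1+\mathcal Fw)$. Define
$$\chi(\lambda)=(1+\lambda)\exp\hat w_1(\lambda),\qquad\operatorname{Re}\lambda\ge0.$$
This function has no zeros, and $|\chi(ix)|^2=F(x)$. The exponential series gives $\exp\hat w_1=1+\hat w_2$ with $w_2\in W^{1,1}(0,\infty)$. Hence $\chi(\lambda)=\lambda-\gamma-\hat g(\lambda)$, where $\gamma=-1-w_2(0)$ and $g=-w_2-w_2'$. The construction is continuous from $\mathbb R\times L^1$ to $\mathbb R\times L^1$.

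The formula $\chi(\lambda)=F(i\lambda)/\chi(-\lambda)$ continues $\chi$ to an entire function bounded by $C(1+|\lambda|)^2e^{r|\operatorname{Re}\lambda|}$. By the Paley–Wiener–Schwartz theorem, $g$ is supported in $[0,r]$. If $\chi_1$ and $\chi_2$ are two stable factors, then $\chi_1(\lambda)/\chi_2(\lambda)=\chi_2(-\lambda)/\chi_1(-\lambda)$ is entire and tends to 1 at infinity. This proves uniqueness.

Finally, Fourier inversion of $|\chi(ix)|^2=F(x)$ yields
$$g'(t)+\gamma g(t)+\int_0^r g(t+v)g(v)\,dv=e(t)$$
in the sense of distributions on $(0,\infty)$. Integration over $[t,\infty)$ gives the assertions about $g$ for $m=0$, and the general case follows by induction. ∎

In the two examples below, $\beta=0$, $\Delta=2\pi$ and $k=1$. Time can be rescaled, and aliases for one step are aliases for all its multiples. Both phenomena therefore occur for any prescribed $r$ and $\Delta$.

**Example 2.2.** Let
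$$
F_1(z)=z^2+2+\frac{4\sin\pi z}{z\sinh\pi},\qquad F_2(z)=\frac{F_1(z-1)F_1(z+1)}{z^2+1},\qquad\sigma_1^2=4,\quad\sigma_2^2=6.
$$
Since $F_1(1\pm i)=0$, the function $F_2$ is entire. Both functions are positive on $\mathbb R$, because $4\pi<2\sinh\pi$. Moreover, $F_1(x)=x^2+2+O(1/x)$ and $F_2(x)=x^2+1+O(1/x)$, so Lemma 2.1 applies. With $U(x)=1/(xF_1(x))$ we have $1/U(x+1)-1/U(x-1)=6(x^2+1)$, and consequently
$$\frac4{F_1(x)}=4xU(x),\qquad\frac6{F_2(x)}=(x^2-1)\big(U(x-1)-U(x+1)\big).$$
Since $(x+1)^2-(x-1)^2=4x$, summation by parts proves (3).

The exponential types of $F_1$ and $F_2$ are $\pi$ and $2\pi$, and these are the right endpoints of the supports of the two kernels. Thus the sampled process determines neither the diffusion coefficient nor the length of the delay.

**Example 2.3.** Fix $N$, and put $y_j=\sqrt{1+j^2}$ for $j=1,\dots,N$. Let $S(z)=\sin(2\pi Jz)\Lambda(\cos2\pi z)$, where $\Lambda$ is the real polynomial of degree less than $N$ with
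$$\Lambda(\cosh2\pi y_j)=-2jy_j/\sinh(2\pi Jy_j),\qquad j=1,\dots,N.$$
For a large integer $J$ we have $|S|<1$ on $\mathbb R$. Then $A(z)=z^2+1+S(z)$ is positive on $\mathbb R$ and vanishes at $j\pm iy_j$. The functions
$$F_j(z)=\frac{A(j+z)A(j-z)}{z^2+y_j^2}$$
are entire, and $F_j(x)=x^2+1-3j^2+O(1/x)$. They are therefore different and satisfy the assumptions of Lemma 2.1 for some $r$. Because $S$ is odd with period 1,
$$\frac2{F_j(x)}=\frac1{A(j+x)}+\frac1{A(j-x)}.$$
The sum of this expression over $x+\mathbb Z$ does not depend on $j$. We have found $N$ mutual aliases, all with $\sigma^2=2$.

## 3. Aliasing close to a given equation

When the examples are rescaled to a small step, their coefficients become large. One might thus hope that identifiability holds once $\Delta$ is small compared with the delay and with the size and roughness of the coefficients. The next theorem rules this out. In this section $\beta=0$.

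**Theorem 3.1.** *Let $r,\Delta>0$, and let $m\ge0$ be an integer. Suppose that $(\gamma,g)$ is stable, and that $g$ is infinitely differentiable with compact support in $(0,2^{-m-5}r)$. Then for every $\epsilon>0$ there are stable pairs $(\gamma_+,g_+)$ and $(\gamma_-,g_-)$ with the following properties.*

(a) *The kernels $g_\pm$ belong to $C^m[0,\infty)$ and are supported in $[0,r]$, and $g_+\ne g_-$.*

(b) *$|\gamma_\pm-\gamma|+\|g_\pm-g\|_{C^m}<\epsilon$.*

(c) *For every common value of $\sigma$, the two stationary solutions have the same law on $\Delta\mathbb Z$.*

The choice $g=0$, $\gamma<0$ is the Ornstein–Uhlenbeck process, which is admissible for all $r$ and $m$. The theorem concerns pairs near $(\gamma,g)$ and does not assert that $(\gamma,g)$ itself has an alias. Since an estimator has the same distribution under two aliases, we obtain the following consequence.

**Corollary 3.2.** *Under the assumptions of Theorem 3.1, no sequence of estimators based on $X(\Delta),\dots,X(n\Delta)$ is $L^2$-consistent for the kernel at all points of a neighbourhood of $(\gamma,g)$ in $\mathbb R\times C^m[0,r]$. This is so even if $\sigma$ is known.*

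For the same reason, Condition 4.1(c) of Küchler and Sørensen [10] fails at either alias in any parametric model that contains both. It fails for every depth and every weight matrix.

**Proof of Theorem 3.1.** Let $F$ be given by (2), and write $F=P+E$ with $P(z)=z^2+\gamma^2$. Then $E$ is an even Schwartz function of exponential type at most some $r_0<2^{-m-5}r$. Let $d$ be the even number among $m+4$ and $m+5$. Put $\ell=2^d$, and fix $r_1$ with $r_0<r_1<r/\ell$.

We use the variable $\zeta=z/k$, where $k\to\infty$ through multiples of $2\pi/\Delta$. We construct two different even entire functions $F_\pm(\zeta)$, real on $\mathbb R$ and of type at most $kr$, such that
$$
\sum_{j\in\mathbb Z}\Big(\frac1{F_+}-\frac1{F_-}\Big)(\zeta+j)=0\quad\text{for almost all real }\zeta,\tag{4}
$$
$$
\sup_{x\in\mathbb R}\,(1+|x|)^{m+2}\,|F_\pm(x/k)-F(x)|\to0.\tag{5}
$$

*Step 1: an algebraic identity.* Define the Prouhet–Thue–Morse signs $\varepsilon_j=\pm1$ (see Allouche and Shallit [1]) by
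$$\sum_{j=0}^{\ell-1}\varepsilon_jw^j=\prod_{l=0}^{d-1}\big(1-w^{2^l}\big).$$
Put $b=(\ell-1)/2$ and $b_j=j-b$. The product has a zero of even order $d$ at $w=1$, and it is palindromic. Hence
$$
\varepsilon_0=1,\qquad\varepsilon_{\ell-1-j}=\varepsilon_j,\qquad\sum_j\varepsilon_jb_j^l=0\quad(0\le l<d).\tag{6}
$$
Let $u\ne0$ be an odd real rational function that has no real poles and vanishes at infinity. Let $S\neq0$ be an odd real trigonometric polynomial with period 1, and assume that $\sup_{\mathbb R}|S|\sup_{\mathbb R}|u|<1$. With $u_j(\zeta)=u(\zeta+b_j)$, define
$$G_\pm=\prod_{j:\ \varepsilon_j=\pm1}(1+Su_j),\qquad H=u_0-u_{\ell-1}.$$
These functions are even by (6). The function $V=\prod_{j=0}^{\ell-2}(1+Su_j)^{-1}$ tends to 1 at $\pm\infty$, and
$$V(\zeta+1)-V(\zeta)=\frac{S(\zeta)H(\zeta)}{G_+(\zeta)G_-(\zeta)}.$$
As $S$ is periodic, the sum of $H/(G_+G_-)$ over $\zeta+\mathbb Z$ is zero whenever $S(\zeta)\ne0$. For $\eta>0$, put
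$$
Q=1+\eta P(k\zeta)H,\qquad D=\frac{QG_--G_+}{\eta H},\qquad F_-=DG_-,\qquad F_+=\frac{DG_+}{Q}.\tag{7}
$$
Then
$$\frac1{F_+}-\frac1{F_-}=\frac{\eta H}{G_+G_-}.$$
Thus $F_+\ne F_-$, and (4) holds. It remains to choose $u$, $S$ and $\eta$ so that $F_\pm$ are entire, of the required type, and satisfy (5).

*Step 2: the choice of $u$.* Let
$$u(\zeta)=\frac{\zeta(\zeta^2-b^2)^d}{(1+\zeta^2)^M},\qquad p=2M-2d-1.$$
Write $G_--G_+=\sum_{l=1}^{\ell/2}S^lh_l$. The $h_l$ are differences of elementary symmetric polynomials in the $u_j$, and $h_1=-\sum_j\varepsilon_ju_j$. We fix the integer $M$ so large that

- $p\ge d+2$;
- $h_1$ has a simple zero at 0;
- $H$ has a zero of order exactly $d$ at 0 and no other integer zero.

For the second property, note that $h_1$ is odd and that $h_1'(0)=-\sum_j\varepsilon_ju'(b_j)$. The two terms with $b_j=\pm\frac12$ are equal and of exact order $M(4/5)^M$. The other terms are $O(M(4/13)^M)$.

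For the third property, $H(\zeta)=-u(b-\zeta)-u(b+\zeta)$ has order $d$ at 0 because $d$ is even. Let $j\ge1$ be an integer. If $j<b$ or $j=2b$, then $u(j-b)\le0<u(j+b)$. Otherwise the ratio $u(j-b)/u(j+b)$ increases to infinity with $M$, and for $M=d+1$ it already exceeds 1 for all large $j$. Hence $H(j)\ne0$ for all $j\ge1$ when $M$ is large.

Next let $\omega(\zeta)=\sin^{d-1}(2\pi\zeta)\,\Omega(\cos2\pi\zeta)$, where $\Omega$ is a real polynomial with $\Omega(1)\neq0$. Choose $\Omega$ so that every $\omega u_j$ is entire and vanishes at each non-integer zero of $H$ to at least the order of that zero. This is possible because only finitely many points are involved, and $\cos2\pi\zeta\ne1$ at each of them. The functions
$$\phi_l=\omega^lh_l/H$$
are then entire, and $\phi_1(0)\ne0$. Normalize $\Omega$ so that $\phi_1(0)=1$.

At infinity, $H\sim2bp\,\zeta^{-p-1}$ and $h_l=O(|\zeta|^{-lp})$. By (6) and Taylor's formula, $h_1=O(|\zeta|^{-p-d})$. Since $H$ has no non-zero integer zeros, it follows for real $\zeta$ that
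$$
|\phi_1(\zeta)|\le C\Big(\frac{\operatorname{dist}(\zeta,\mathbb Z)}{|\zeta|}\Big)^{d-1}\quad(|\zeta|\ge\tfrac12),\qquad|\phi_l(\zeta)|\le C(1+|\zeta|)^{1-p}\quad(l\ge2).\tag{8}
$$
None of these choices depends on $k$. We now take $\eta=k^{-M-2}$ and $S=\eta\omega T$, where $T$ is an even real trigonometric polynomial with period 1. For every such $T$, the functions $G_\pm$ and
$$
D=P(k\zeta)G_-+\sum_{l=1}^{\ell/2}\eta^{l-1}T^l\phi_l\tag{9}
$$
are entire.

*Step 3: the choice of $T$.* We need $G_+/Q$ to be entire. The rational function
$$Q=1+k^{-M}(\zeta^2+\gamma^2k^{-2})H$$
equals 1 at infinity and has poles of order $M$ at the four points $\pm b\pm i$. It therefore has $4M$ zeros, and the set of zeros is invariant under negation and conjugation.

Let $\alpha=\lim_{\zeta\to i}(\zeta-i)^Mu(\zeta)\neq0$. Substitute $\zeta=\pm b+i+y/k$ and apply Hurwitz's theorem. For large $k$ the zeros in the upper half-plane are simple and have the form
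$$
b+i+\frac{y+o(1)}k\ \text{ with }\ y^M=-\alpha(b+i)^2,\qquad-b+i+\frac{y+o(1)}k\ \text{ with }\ y^M=\alpha(b-i)^2.
$$
The two values of $y^M$ differ, because $b^2\ne1$. Hence any two zeros of $Q$ are at distance at least $c/k$ from each other *modulo the integers*.

Denote the $2M$ zeros near $b\pm i$ by $\zeta_\nu$. The remaining zeros are the points $-\zeta_\nu$. The function $G_+$ is even and has the factor $1+Su_0$, so it is enough to achieve
$$
T(\zeta_\nu)=-\frac1{\eta\,(\omega u_0)(\zeta_\nu)}\quad\text{for all }\nu.\tag{10}
$$
The right-hand side is $O(k^C)$, since $\omega u_0$ is a fixed non-zero entire function and the distance from $\zeta_\nu$ to $\{b\pm i\}$ is of exact order $1/k$.

We take $T=T_0+T_1$, where
$$T_0(\zeta)=\sum_{j\in\mathbb Z}E(k(\zeta+j)),\qquad T_1(\zeta)=\cos(2\pi J\zeta)\,\Lambda(\cos2\pi\zeta),\qquad J=\Big\lfloor\frac{kr_1}{2\pi}\Big\rfloor.$$
By Poisson summation, $T_0$ is an even trigonometric polynomial with $|T_0(\zeta)|\le Ce^{kr_0|\operatorname{Im}\zeta|}$. The separation of the zeros of $Q$ shows that the points $\cos2\pi\zeta_\nu$ have mutual distances at least $ck^{-2}$. Thus (10) determines a polynomial $\Lambda$ of degree less than $2M$. It is real by conjugation symmetry. Since $|\operatorname{Im}\zeta_\nu|=1+O(1/k)$, we have $|\cos2\pi J\zeta_\nu|\ge ce^{kr_1}$, and Lagrange's formula gives
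$$
\sup_{\mathbb R}|T_1|\le k^Ce^{-k(r_1-r_0)}.\tag{11}
$$

In particular $S=O(\eta)$ on $\mathbb R$, and $S\ne0$ by (10), as required in Step 1. The functions $F_\pm$ are now entire. They are polynomials of degree at most $\ell$ in $S$ whose coefficients are rational functions. Their type is therefore at most $\ell kr_1+O(1)$, which is less than $kr$ for large $k$.

*Step 4: proof of (5).* For real $\zeta$,
$$G_\pm-1=O\big(\eta(1+|\zeta|)^{-p}\big),\qquad Q-1=O\big(\eta k^2(1+|\zeta|)^{1-p}\big).$$
By (7)–(9) and $p\ge d+2$,
$$F_\pm(\zeta)=P(k\zeta)+T_0(\zeta)\phi_1(\zeta)+O\Big(\big(k^{2-M}+\sup_{\mathbb R}|T_1|\big)(1+|\zeta|)^{1-d}\Big).$$
Put $x=k\zeta$. The remainder, multiplied by $(1+|x|)^{m+2}$, tends to zero uniformly, by (11) and because $M>d\ge m+4$.

It remains to compare $T_0\phi_1$ with $E(x)$. If $|\zeta|\le\frac12$, then $T_0(\zeta)=E(x)+O(k^{-d})$ and $\phi_1(\zeta)=1+O(|\zeta|)$, so
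$$T_0(\zeta)\phi_1(\zeta)-E(x)=O\big(k^{-1}|xE(x)|+k^{-d}\big).$$
If $|\zeta|\ge\frac12$, we use $|T_0(\zeta)|\le C(k\operatorname{dist}(\zeta,\mathbb Z))^{1-d}$ together with (8). Both $T_0\phi_1$ and $E(x)$ are then $O(|x|^{1-d})$, and here $|x|\ge k/2$. This proves (5).

*Step 5: conclusion.* For large $k$, the functions $F_\pm(z/k)$ are positive on $\mathbb R$ and have type at most $r$. By (5), they differ from $F$ by Fourier transforms of functions that tend to zero in $C^m(\mathbb R)$. Lemma 2.1 provides stable pairs $(\gamma_\pm,g_\pm)$ with the stated smoothness and support, and these satisfy (b). Property (c) follows from (3) and (4).

Finally, $D$ is even, non-constant and of exponential type, so it has a zero. This is a common zero of $F_+$ and $F_-$, and by stability it yields a common zero of $\chi_+$ and $\chi_-$. The non-zero function $\chi_+-\chi_-$ is therefore not constant, which means that $g_+\ne g_-$. ∎

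## 4. Minimax rates in the presence of a point delay

A non-zero $\beta$ makes the large characteristic roots regular enough to be recovered from the sampled process. In this section we determine how accurately $\theta$ can then be estimated. The numbers $r$ and $\Delta$ are arbitrary and fixed, and errors are measured by $\|\theta\|=|\gamma|+|\beta|+\|g\|_{L^2}+|\sigma|$.

**Condition 4.1.** For an integer $s\ge1$ and a constant $L>1$, the parameter space $\Theta$ consists of all $\theta$ such that

(a) $\|g\|_{H^s[0,r]}\le L$, $|\gamma|\le L$ and $L^{-1}\le\sigma\le L$;

(b) $L^{-1}\le|\beta|\le L$;

(c) $\chi$ has no zeros with $\operatorname{Re}\lambda>-1/L$.

The set $\Theta$ is compact for $\|\cdot\|$. Every stable parameter with $\beta\ne0$ and $g\in H^s$ is an interior point of $\Theta$ in $\mathbb R^3\times H^s$ when $L$ is large.

Let $\hat K_l=n^{-1}\sum_{j=1}^{n-l}X(j\Delta)X((j+l)\Delta)$, with $\hat K_l=0$ for $l\ge n$. Let $\hat\theta_n$ be a measurable minimizer over $\Theta$ of
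$$\sum_{l\ge0}2^{-l}\,|K_\theta(l\Delta)-\hat K_l|.$$

**Theorem 4.2.** *Assume Condition 4.1, and put $\psi_n=(\log n/\log\log n)^{-s}$. For all large $n$,*
$$\sup_{\theta\in\Theta}E_\theta\|\hat\theta_n-\theta\|\le C\psi_n.$$
*Conversely, let $U\subseteq\Theta$ be non-empty and open in $\mathbb R^3\times H^s$. For all large $n$,*
$$\inf_{\tilde g_n}\ \sup_{\theta\in U}E_\theta\|\tilde g_n-g\|_{L^2}\ge c\,\psi_n,$$
*where the infimum is over all estimators. The lower bound remains true when $\gamma$, $\beta$ and $\sigma$ are known.*

Thus, even where the equation is identified, sampling at a fixed step replaces the polynomial rate of continuous observation by a logarithmic one.

The proof requires a uniform version of the classical root asymptotics (cf. Bellman and Cooke [2]). Put $f(\lambda)=\sigma^2/(\chi(\lambda)\chi(-\lambda))$. All estimates below are uniform over $\Theta$.

**Lemma 4.3.** *Apart from a bounded number of zeros in a bounded set, the zeros of $\chi$ are simple and can be listed as $\lambda_j,\bar\lambda_j$, $j\ge j_0$. With $\varphi=-\frac\pi2\operatorname{sign}\beta$,*
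$$
r\operatorname{Re}\lambda_j=\log\frac{|\beta|}{|\lambda_j|}+o(1/j),\qquad r\operatorname{Im}\lambda_j=2\pi j+\varphi-\frac{\log j}{2\pi j}+O(1/j).\tag{12}
$$
*The residue $a_j$ of $f$ at $\lambda_j$ satisfies*
$$
\operatorname{Re}a_j\asymp j^{-2},\qquad-\operatorname{Im}a_j\asymp j^{-3}\log j.\tag{13}
$$
*Moreover, $|\chi(\lambda)|\ge c(1+|\lambda|)$ for $\operatorname{Re}\lambda\ge-1/(2L)$, and*
$$
|\chi(\lambda)|\ge c\big(|\lambda|+|e^{-r\lambda}|\big)\min\{1,\operatorname{dist}(\lambda,\chi^{-1}(0))\}\quad\text{for }|\lambda|\ge C.\tag{14}
$$

**Proof.** Integration by parts and the Cauchy–Schwarz inequality give
$$\lambda\hat g(\lambda)=g(0)-g(r)e^{-r\lambda}+O\big((1+|e^{-r\lambda}|)(1+|\operatorname{Re}\lambda|)^{-1/2}\big).$$
Outside the region $\frac12\le|\beta e^{-r\lambda}/\lambda|\le2$ there are thus no large zeros, and (14) holds. Within bounded distance of this region,
$$\chi(\lambda)/\lambda=1-\beta e^{-y}+O(1/|\lambda|),\qquad y=r\lambda+\log\lambda.$$
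By Rouché's theorem, there is one simple zero near each large solution of $y=\log\beta+2\pi ij$, and there are no others. The minimum principle, applied to $\chi(\lambda)/(\lambda(\lambda-\lambda_j))$ near $\lambda_j$, completes the proof of (14).

At a large zero we have $\operatorname{Re}\lambda\to-\infty$, so the first display gives
$$\lambda e^{r\lambda}=\beta+\frac{\gamma\beta-g(r)}\lambda+o(1/|\lambda|).$$
We obtain (12) by taking logarithms, because $\operatorname{Re}(1/\lambda_j)=O(j^{-2}\log j)$ and $\arg\lambda_j=\frac\pi2+\frac{\log j}{2\pi j}+O(1/j)$.

Next, $\chi'(\lambda_j)=r\lambda_j+O(1)$ and $\chi(-\lambda_j)=-\lambda_j+O(1)$. Hence $a_j=-\sigma^2(r\lambda_j^2)^{-1}(1+O(1/j))$, which gives (13). The remaining assertions follow from Condition 4.1(c) and the compactness of $\Theta$. ∎

In particular,
$$
r|\lambda_j|=2\pi j+\varphi+o(1),\qquad\operatorname{Re}\lambda_j-\operatorname{Re}\lambda_{j+1}\sim\frac1{rj}.\tag{15}
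$$
The upper bound rests on a stability estimate for the distance
$$\rho(\theta_1,\theta_2)=\sum_{l\ge0}2^{-l}|K_{\theta_1}(l\Delta)-K_{\theta_2}(l\Delta)|.$$

**Proposition 4.4.** *There are constants $B_0$ and $C$ such that, for all large $R$ and all $\theta_1,\theta_2\in\Theta$,*
$$\rho(\theta_1,\theta_2)\le e^{-B_0R\log R}\quad\Longrightarrow\quad\|\theta_1-\theta_2\|\le CR^{-s}.$$

**Proof.** We may assume that $\kappa=|\beta_2/\beta_1|\le1$. A quantity is called *negligible* if it is $O(e^{-cR})$ for some $c>0$. We consider the zeros $\lambda_j$ of $\chi_1$ with $j\ge j_1$ and $|\lambda_j|\le R$, where $j_1$ is a large constant.

*Step 1: isolating a root.* We use annihilating polynomials, as in Prony's method. By (15), we can choose $Y=r^{-1}\log R+O(1)$ so that all the $\lambda_j$ under consideration satisfy $\operatorname{Re}\lambda_j\ge1-Y$, and so that the line $\operatorname{Re}\lambda=-Y$ is at distance at least $c/R$ from the zeros of $\chi_1\chi_2$. Let $Z$ be the multiset of the $O(R)$ zeros of $\chi_1\chi_2$ to the right of this line. Move the path of integration in (2) to the line and use (14). For every polynomial $q$ this gives
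$$
\Big|\sum_{-Y<\operatorname{Re}\lambda<0}\operatorname{Res}\big[q(e^{\Delta\lambda})(f_1-f_2)(\lambda)\big]\Big|\le\rho\max_{|x|=2}|q(x)|+CR\max_{|x|=e^{-\Delta Y}}|q(x)|.\tag{16}
$$

Fix $j$. By (15), there is an interval $I$, centred at $\operatorname{Re}\lambda_j$ and of length $O(1/R)$, with two properties. Its endpoints are at distance at least $c/R$ from the real parts of all elements of $Z$. The only zeros with real part in $I$ are $\lambda_j,\bar\lambda_j$ and at most one pair $\mu,\bar\mu$ of zeros of $\chi_2$.

Put $w=e^{\Delta\lambda_j}$ and $v=e^{\Delta\mu}$, and let $a_\mu$ be the residue of $f_2$ at $\mu$. Define
$$\mathcal L(q)=a_jq(w)+\bar a_jq(\bar w)-a_\mu q(v)-\bar a_\mu q(\bar v),$$
omitting the last two terms if there is no such pair. We claim that
$$
|\mathcal L(x^l)|\le e^{-R},\qquad l=0,1,2,3.\tag{17}
$$

For a constant $B$ to be chosen, let
$$\Pi(x)=\Big(\frac x{|w|}\Big)^{\lceil BR\rceil}\prod_{\nu\in Z,\ \operatorname{Re}\nu\notin I}\big(1-xe^{-\Delta\nu}\big).$$
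Consider the annulus where $\xi=\Delta^{-1}\log|x|$ belongs to $I$. There, the factor indexed by $\nu$ has modulus at least $c\min\{1,|\xi-\operatorname{Re}\nu|\}$. Apart from a bounded number of exceptions, the real parts of the zeros form four sequences, each with spacing at least $c/R$. Since $\prod_{l\le CR}\min\{1,cl/R\}\ge e^{-C'R}$, we find that $|\Pi|\ge c_Be^{-CR}$ on the annulus, with $C$ independent of $B$.

Let $q_l$ be the Hermite interpolation polynomial of $x^l/\Pi(x)$ at the two or four points that occur in $\mathcal L$. Hermite's integral formula over the boundary of the annulus shows that its coefficients are at most $C_Be^{CR}$. For $q=q_l\Pi$, the sum in (16) equals $\mathcal L(x^l)$. Furthermore, $|\Pi|\le e^{C_BR\log R}$ on $|x|=2$, and $|\Pi|\le e^{CR-\Delta BR}$ on $|x|=e^{-\Delta Y}$. We obtain (17) by choosing first $B$ and then $B_0$ large.

*Step 2: matching the roots.* By (13) and the case $l=0$ of (17), the pair $\mu,\bar\mu$ exists. For $q(x)=(x-v)(x-\bar v)$,
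$$\mathcal L(q)=2\operatorname{Re}(a_j)\,q(w)+O(|w-\bar w|),\qquad\mathcal L\big((x-\bar w)q\big)=a_j(w-\bar w)q(w).$$
Multiply the first identity by $q(w)$ and use the second. By (13) and (17), $q(w)$ is negligible. Label the pair so that $v$ is the point nearer to $w$. Applying (17) also to $x-\bar w$, we see that
$$
w-v\quad\text{and}\quad(a_j-a_\mu)(w-\bar w)\quad\text{are negligible}.\tag{18}
$$
If $\operatorname{Im}\mu<0$, then $|a_j-a_\mu|\ge cR^{-3}$ by (13). In that case $w-\bar w$ is negligible, and (18) also holds for $\bar\mu$. We may therefore assume that $\operatorname{Im}\mu>0$. Since $|w|\ge R^{-C}$, the difference $\mu-\lambda_j$ is negligible modulo $2\pi i/\Delta$.

We now remove this ambiguity. Comparison of real parts in (12) gives $|\mu|=\kappa|\lambda_j|+o(1)$. Let $j'$ be the index of $\mu$ as a zero of $\chi_2$. By (15),
$$|j'-\kappa j-\kappa_0|\le\epsilon,$$
where $\kappa_0$ does not depend on $j$, and $\epsilon$ can be made arbitrarily small by taking $j_1$ and $R$ large. Because $L^{-2}\le\kappa\le1$, the integer $j'$ must increase by exactly 1 when $j$ does. The range of $j$ has length at least $cR$, so $(1-\kappa)R\le C\epsilon$. Consequently $|\mu-\lambda_j|\le C\epsilon<\pi/\Delta$, and $\mu-\lambda_j$ is itself negligible.

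*Step 3: comparing the spectral densities.* The entire function $A=1/f_1-1/f_2$ is even, real on the real axis, and bounded by $C(1+|\lambda|)^2e^{r|\operatorname{Re}\lambda|}$. By Step 2, it is negligible at $\pm\lambda_j$ and $\pm\bar\lambda_j$.

Call $j$ *good* if $|\sin(\Delta\operatorname{Im}\lambda_j)|\ge1/R$. For good $j$, (18) shows that $a_j-a_\mu$ is negligible, and hence so is $A'(\lambda_j)$. By (12),
$$\operatorname{Im}(\lambda_j-2\lambda_{2j}+\lambda_{3j})\sim-\frac{\log j}{6\pi rj}.$$
For $\sqrt R\le j\le cR$, this quantity tends to zero but is much larger in modulus than $1/R$. So at least one of $j,2j,3j$ is good. We can therefore choose a monic polynomial $p_1$ whose roots are $\lfloor\sqrt R\rfloor$ different good $\lambda_j$ of modulus at most $R/8$. Let $p_0$ be the monic polynomial, of bounded degree, that cancels all poles of $f_1$ other than $\pm\lambda_j,\pm\bar\lambda_j$ with $j\ge j_1$.

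Take a circle about 0, with radius between $R-C$ and $R$, at distance at least $c$ from the poles of $f_1$. On this circle $|Af_1p_0|\le R^C$, by (14). Inside it, the principal parts of $Af_1p_0/p_1$ have negligible coefficients, because division by $p_1$ costs at most a factor $R^CC^{\sqrt R}$. For real $|x|\le R/8$ and $\lambda$ on the circle, $|p_1(ix)/p_1(\lambda)|\le2^{-\lfloor\sqrt R\rfloor}$. Also $|p_1(ix)|\le R^{\sqrt R}$ and $|(f_1p_0)(ix)|\ge cR^{-2}$. Cauchy's formula for $Af_1p_0/p_1$ now yields
$$
\sup_{|x|\le R/8}|A(ix)|\le Ce^{-c\sqrt R}.\tag{19}
$$

*Step 4: comparing the parameters.* Integrating by parts $s$ times in $\hat g_1$ and $\hat g_2$, we obtain for $x\ge1$
$$
A(ix)=\frac{F_1(x)}{\sigma_1^2}-\frac{F_2(x)}{\sigma_2^2}=\sum_{l=1-s}^2\ \sum_{\tau\in\{0,\pm r\}}c_{l\tau}x^le^{i\tau x}+x^{1-s}v_0(x),\qquad\|v_0\|_{L^2(1,\infty)}\le C.\tag{20}
$$
The Gram matrix of the functions $y^le^{i\tau Ry}$ on $[\frac1{16},\frac18]$ converges to a positive definite block-diagonal matrix as $R\to\infty$. Hence (19) and (20), used on $[R/16,R/8]$, give
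$$|c_{l\tau}|\le CR^{1/2-s-l}.$$
For each parameter, $F(x)=x^2+2\beta x\sin rx+F^0(x)$ with $F^0$ bounded. The coefficients with $l=2$ and $l=1$ therefore show that
$$|\sigma_1-\sigma_2|\le CR^{-s-3/2},\qquad|\beta_1-\beta_2|\le CR^{-s-1/2}.$$
Subtract the terms with $l\ge1$ from $A(ix)$. Estimate the rest by (19) for $|x|\le R/8$, and by (20) for $|x|>R/8$. The result is
$$\big\|(F_1^0-F_2^0)/(1+|x|)\big\|_{L^2(\mathbb R)}\le CR^{-s}.$$

On the imaginary axis, $1/(\bar\chi_1\chi_2)=(1+x^2)^{-1}+O((1+|x|)^{-3})$. It follows that $(F_1-F_2)/(\bar\chi_1\chi_2)=\mathcal Fh$, where $h$ is a sum of two terms. The first has $H^1(\mathbb R)$-norm $O(R^{-s})$. The second is $\beta_1-\beta_2$ times a fixed function that is piecewise $H^1$, with jumps only at $\pm r$. On the other hand,
$$\frac{F_1-F_2}{\bar\chi_1\chi_2}=\frac{\chi_1-\chi_2}{\chi_2}+\overline{\Big(\frac{\chi_1-\chi_2}{\chi_1}\Big)}.$$
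By stability, the two terms on the right are Fourier transforms of $L^2$-functions supported on the positive and the negative half-line, respectively. Thus $\chi_1-\chi_2=\chi_2\hat h$. Inverting this Laplace transform, and comparing the atoms at 0 and the absolutely continuous parts, we get
$$|\gamma_1-\gamma_2|=|h(0)|,\qquad\|g_1-g_2\|_{L^2}\le\|h'\|_{L^2}+C\|h\|_{L^2},$$
where $h'$ is the piecewise derivative. Both quantities are $O(R^{-s})$. ∎

**Proof of Theorem 4.2.** By Lemma 4.3 and a shift of the path in (2), $|K_\theta(t)|\le Ce^{-|t|/(2L)}$. The formula for Gaussian fourth moments then gives $E_\theta|\hat K_l-K_\theta(l\Delta)|\le Cn^{-1/2}$, uniformly in $l$ and $\theta$. By the definition of $\hat\theta_n$, we have $E_\theta\,\rho(\hat\theta_n,\theta)\le Cn^{-1/2}$. Thus $\rho(\hat\theta_n,\theta)\le n^{-1/4}$ outside an event of probability $O(n^{-1/4})$. Since $\Theta$ is bounded, Proposition 4.4 with $R=c\log n/\log\log n$ proves the upper bound.

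The lower bound uses a dimension count, in the spirit of Mandache's instability argument [11]. Fix $\theta_0\in U$ and a large integer $J$. Choose $Y=(2r)^{-1}\log J+O(1)$ so that the line $\operatorname{Re}\lambda=-Y$ is at distance at least $cJ^{-1/2}$ from the zeros of $\chi_0$. There are $O(\sqrt J)$ zeros to the right of this line.

Consider the real linear combinations $h$ of the functions $\cos(\pi lt/r)$, $0\le l\le2J$, on $[0,r]$. For each of the above zeros $\nu$, require that $\hat h$ vanish at $\nu$ and at $-\nu$ to at least twice the multiplicity of $\nu$. These are $O(\sqrt J)$ linear conditions, so they hold on a subspace of dimension $J+1$. Let $\mathcal S$ be the sphere $\|h\|_{L^2}=\delta J^{-s}$ in this subspace, and let $\theta_h$ be $\theta_0$ with the kernel $g_0+h$. On $\mathcal S$ we have $\|h\|_{H^s}\le C\delta$, so $\theta_h\in U$ if $\delta$ is a small constant.

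By the Borsuk–Ulam theorem, there is an $h\in\mathcal S$ with
$$
K_{\theta_h}(l\Delta)=K_{\theta_{-h}}(l\Delta),\qquad l=0,\dots,J-1.\tag{21}
$$
The function $q=\hat h/\chi_0$ is holomorphic for $\operatorname{Re}\lambda\ge-Y$ and vanishes at infinity in this half-plane. On the boundary line, $|\hat h|\le C\delta J^{1/2-s}$, while $|\chi_0|\ge c$ by (14). Hence $|q|\le\frac12$ throughout the half-plane. The vanishing conditions show that
$$f_{\theta_h}(\lambda)-f_{\theta_{-h}}(\lambda)=\frac{2f_{\theta_0}(\lambda)\,\big(q(\lambda)+q(-\lambda)\big)}{(1-q(\lambda)^2)(1-q(-\lambda)^2)}$$
has no poles with $-Y\le\operatorname{Re}\lambda\le0$. Moving the path in (2) gives $|K_{\theta_h}(t)-K_{\theta_{-h}}(t)|\le CJ^{1/2}e^{-Y|t|}$. Together with (21), this yields
$$\sum_{l\in\mathbb Z}|K_{\theta_h}(l\Delta)-K_{\theta_{-h}}(l\Delta)|\le e^{-cJ\log J}.$$

Take $J=\lceil C\log n/\log\log n\rceil$, so that the sum is at most $1/n$. The two covariance matrices of the sample then differ by at most $1/n$ in operator norm. Their eigenvalues are bounded away from zero, because the spectral densities of the sampled sequences are. The Kullback–Leibler divergence between the two Gaussian laws is therefore $O(1/n)$. The two kernels are at $L^2$-distance $2\delta J^{-s}\ge c\psi_n$, and the other components of the parameters agree. Le Cam's two-point bound (Tsybakov [15], Theorem 2.2) completes the proof. ∎
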